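\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Measurable divisions of Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension $d\geq 5$ the closed ball and the open ball
can be partitioned into finitely many, and more than one, pairwise congruent
Lebesgue measurable sets. For $d=5$, Kiss and Somlai had left the problem open
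even for arbitrary sets.
\end{abstract}

\maketitle

\section{Introduction}

Several classical decompositions obtained from the axiom of choice are now known
to exist with measurable pieces; see \cite{GMP1,GMP2}. This paper concerns
partitions of a set into congruent parts. A subset of $\R^d$ is
{\bf $m$-divisible} if it is the disjoint union of $m$ sets, any two of which are
related by an isometry of $\R^d$. In 1949, van der Waerden \cite{vdW} observed
that the closed disc is not $2$-divisible, which led to the question of whether
a ball is $m$-divisible for some finite $m\geq2$. Wagon \cite{Wagon} showed that
this forces $m>d$. Kiss and Laczkovich \cite{KL} gave a positive answer when $3$
divides $d$. Kiss and Somlai \cite{KS} extended it to $d=4$ and all $d\geq6$,
leaving $d=2$ and $d=5$ open.

These constructions give no regularity for the pieces. For spheres, the
measurable version of the problem goes back to Mycielski and Wagon, and
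measurable divisions exist in every dimension at least $3$; see \cite{CGP}. To
our knowledge, no ball of any dimension was known to have one. The next example
shows where the difficulty lies.

\begin{example}\label{ex:sectors}
Sort the nonzero points of the unit ball of $\C^k$ by the argument of their
first nonzero coordinate. This divides the punctured ball into $m$ congruent
Borel sets, for every $m$. The centre cannot be added to such a division: if all
the congruences fix it, it lies in every piece or in none. So some piece has to
be moved off centre, and it must still fit exactly with the others along the
round boundary.
\end{example}

We will use a piece with an off-centre symmetry, a device familiar from the disc
tilings of Haddley and Worsley \cite{HW}. Let $N$ be a finite subgroup of $O(d)$
and $\sigma$ an isometric involution of $\R^d$. A {\bf symmetric transversal} of
an $N$-invariant set $Y$ is a set $A\subseteq Y$ which meets each $N$-orbit in
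$Y$ exactly once and satisfies $\sigma A=A$. The following statement collects
Propositions~\ref{prop:exact} and~\ref{prop:transversal}.

\begin{prop}\label{prop:intro}
Let $D$ be the closed or open unit ball of $\R^d$ with $d\geq5$, and let $n$ be
a sufficiently large power of $2$. There are a cyclic group $N\leq O(d)$ of
order $n$, a set $Y\subseteq D\setminus\{0\}$ on which $N$ acts freely, a point
$P\in Y$, and an isometric involution $\sigma$ with $\sigma P=0$, such that:
\begin{enumerate}
\item for some $g_1,g_2\in O(d)$, the sets $Y,g_1Y,g_2Y$ cover $P$ exactly twice
and every other point of $D\setminus\{0\}$ exactly once;
\item $Y\setminus NP$ has a Lebesgue measurable symmetric transversal.
\end{enumerate}
\end{prop}

Adding $P$ to the transversal, we get a set whose $3n$ copies miss the centre
and cover $P$ twice. Applying $\sigma$ to one copy repairs both defects. Part
(1) is the reason for the restriction on $d$.

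\begin{example}\label{ex:commuting}
Suppose a nontrivial element of $N$ commutes with $g_1$ and $g_2$. It then
preserves the multiplicity with which $Y,g_1Y,g_2Y$ cover each point, so (1)
fails. We will make $N,g_1,g_2$ generate a free product, which takes three
dimensions. Two more are used to cut space into sectors as in
Example~\ref{ex:sectors}.
\end{example}

Our main result is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:intro}
Let $d\geq5$. For all sufficiently large $r$, the closed ball and the open ball
of $\R^d$ are $3\cdot2^r$-divisible with Lebesgue measurable pieces.
\end{theorem}

In particular, the five-dimensional ball is divisible. We use the axiom of
choice on a null set, so we do not obtain Borel pieces, and some of our
congruences may reverse orientation. The measurable problem for $d=2,3,4$ is not
settled here.

\subsection*{Notations and conventions}
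From now on $d\geq5$, $D$ is the closed unit ball of $\R^d$, $\vol$ is Lebesgue
measure, and $n\geq4$ is a power of $2$. For $p=3,5$ we fix an extension
$|\cdot|_p$ of the $p$-adic absolute value to $\C$.

\section{Preliminaries}\label{sec:prelim}

Write $\R^d=\C^k\times F$ with $k\geq2$, where $F=\R$ for odd $d$ and $F=\C$ for
even $d$. Points are written $x=(x_1,\ldots,x_k,x_*)$. Put $a=0$ and $F_0=F$ for
odd $d$, and $a=2$ and $F_0=\{0\}$ for even $d$. The group
$\T=S^1\times\{\pm1\}$ acts by
\[
(\zeta,s)x=(\zeta x_1,\zeta^3x_2,\ldots,\zeta^{2k-1}x_k,\ s\zeta^ax_*).
\]
Thus $F_0$ is the fixed space of $S^1$, the element $(-1,-1)$ acts as
$-\mathrm{id}$, and $h=(-1,1)$ acts as $-1$ on $\C^k$ and as $1$ on $F$. Let $N$
be generated by $\nu=(\exp(2\pi i/n),-1)$. It consists of $n/2$ equally spaced
points on each of the two circles of $\T$, and $h=\nu^{n/2}$. Let $\lambda$ and
$\lambda_n$ be the Haar probability measures of $\T$ and $N$. Let $\kappa$ be
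complex conjugation in all coordinates. It normalizes $N$, and we set
$\widetilde N=N\cup N\kappa$.

Define unit vectors $e=(e_1,\ldots,e_k,0)$, $f=(0,\ldots,0,1)$ and $u$ by
\[
e_j=\tfrac35\left(\tfrac45\right)^{j-1}\ \ (j<k),\qquad
e_k=\left(\tfrac45\right)^{k-1},\qquad u=\tfrac12e+\tfrac{\sqrt3}2f .
\]
Note that $|e_j|_3\leq1<|e_j|_5$ for all $j$. Let $M\in O(d)$ be the reflection
with normal $u$ on the real plane spanned by $e$ and $f$, and let it agree with
$h$ on the orthogonal complement. Explicitly,
\begin{equation}\label{eq:M}
Mz=hz+\Big(\tfrac32\ip ze-\tfrac{\sqrt3}2\ip zf\Big)e
     -\Big(\tfrac{\sqrt3}2\ip ze+\tfrac32\ip zf\Big)f .
\end{equation}
For a small $\eps>0$, to be fixed in Section~\ref{sec:expansion}, put
\[
P=\eps u,\qquad \mu z=Mz+P,\qquad \sigma=\mu\kappa=\kappa\mu .
\]
Both $\mu$ and $\sigma$ are isometric involutions exchanging $0$ and $P$, and
\begin{align}
|\mu z|^2=|\sigma z|^2&=|z|^2-2\eps\ip zu+\eps^2,\label{eq:norm}\\
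(\sigma z)_1&=-\overline{z_1}
 +e_1\Big(\tfrac32\ip ze-\tfrac{\sqrt3}2\ip zf+\tfrac\eps2\Big).\label{eq:first}
\end{align}

The angle between $e$ and $u$ was chosen for the sake of the next lemma.

\begin{lemma}\label{lem:relations}
We have $\mu h\mu=h\mu h$. On the other hand,
$\sigma t_1\cdots\sigma t_\ell\neq\mathrm{id}$ whenever $\ell$ is odd and
$t_1,\ldots,t_\ell\in N$.
\end{lemma}

\begin{proof}
On the plane spanned by $e$ and $f$, the maps $\mu$ and $h$ are reflections in
lines meeting at an angle $\pi/3$. They agree on the orthogonal complement. This
gives the relation.

The real matrices of $M$, $\kappa$ and the elements of $N$ have entries in the
valuation ring of $|\cdot|_3$, and $M\equiv h$ modulo its maximal ideal by
\eqref{eq:M}. So the linear part of $\sigma t_1\cdots\sigma t_\ell$ is congruent
to an element of $N\kappa$. The upper left $2\times2$ block of such an element
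has determinant $-1\not\equiv1$.
\end{proof}

A polynomial in $tx$ restricts to a trigonometric polynomial on each circle of
$\T$. Since the exponents $1,3,\ldots,2k-1,a$ are distinct, the following hold
on each circle:
\begin{itemize}
\item if $x\notin F_0$, then $t\mapsto\ip{tx}u$ is nonconstant;
\item if $x\notin F$, then $t\mapsto\ip{tx}e$ and $t\mapsto(\sigma tx)_1$ are
nonconstant.
\end{itemize}

\begin{lemma}\label{lem:trig}
Let $p$ range over trigonometric polynomials of degree at most $q$.
\begin{enumerate}
\item The measure of $\{|p|\leq\alpha\}$ tends to $0$ with $\alpha$, uniformly
on compact sets of nonzero $p$.
\item If $p$ has a coefficient of modulus at least $\alpha>0$ and $n>2q+1$, then
$|p|\leq\alpha n^{-2q-1}$ at no more than $2q$ of the $n$-th roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|p|\leq\eta$ at $2q+1$ points of $S^1$ with mutual distances at least
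$\beta$. Lagrange interpolation bounds every coefficient of $p$ by
$(2q+1)(2/\beta)^{2q}\eta$. Both parts follow; in (2), take $\beta=4/n$.
\end{proof}

We will also need the following standard results.

\begin{fact}\label{fact:standard}
\begin{enumerate}
\item The members of a semialgebraic family have a bounded number of connected
components.
\item If $\varphi,\psi\geq0$ are continuous semialgebraic functions on $D$ and
$\psi$ vanishes wherever $\varphi$ does, then $\psi^K\leq K\varphi$ for some
$K\geq 1$.
\item The number of sign patterns of $m$ polynomials of bounded degree on $\R^d$
is $O(m^d)$.
\item Suppose a function of $m$ independent random variables changes by at most
$K$ when one variable is changed. Then it deviates from its mean by more than
$\tau$ with probability at most $2\exp(-2\tau^2/(mK^2))$.
\end{enumerate}
\end{fact}

For (1) and (2), the latter being the \L ojasiewicz inequality, see \cite{BCR}.
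We use (2) only with $\psi\leq1$. For (3) see \cite{Warren}, and for (4) see
\cite{McD}.

The next two lemmas provide room to move inside $D$.

\begin{lemma}\label{lem:inward}
There is $c\in(0,1/4]$, depending only on $d$, with the following property. If
$\eps\leq c/2$ and $1/2\leq|x|\leq1$, then there are closed arcs
$U,U'\subseteq\T$ of measure $c$ such that
\[
|\mu tx|<|x|\quad\text{and}\quad|\mu(\pm t'\mu tx)|\leq|x|-c\eps
\]
for all $t\in U$, all $t'\in U'$ and both signs.
\end{lemma}

\begin{proof}
We first show that for each unit vector $x$ there are $t,t'\in\T$ with
\begin{equation}\label{eq:gain}
\ip{tx}u-|\ip{t'Mtx}u|>0 .
\end{equation}
If $x\in F_0$, arrange $tx=f$ and take $t'=h$; then $hMf$ is orthogonal to $u$.
Suppose $x\notin F_0$. The derivative of
$\vartheta\mapsto\ip{(\exp(i\vartheta),1)Mz}u$ at $0$ is
\[
\varphi(z)=\tfrac12\sum_{j\leq k}(2j-1)e_j\im z_j-\tfrac{\sqrt3}2a\im z_* ,
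\]
and $t\mapsto\varphi(tx)$ has only finitely many zeros. As
$-\mathrm{id}\in\T$, the open set $\{t:\ip{tx}u>0\}$ is nonempty. Choose $t$ in
it with $\varphi(tx)\neq0$. Since $\ip{Mtx}u=-\ip{tx}u$, some $t'$ near the
identity satisfies \eqref{eq:gain}.

By compactness, there is $c>0$ such that for each unit vector $x$ the left side
of \eqref{eq:gain} is at least $4c$ on a product $U\times U'$ of closed arcs of
measure $c$. For $1/2\leq|x|\leq1$, use the arcs of $x/|x|$. Then
\eqref{eq:norm} gives $|\mu tx|^2\leq|x|^2-4c\eps+\eps^2$ and
\[
|\mu(\pm t'\mu tx)|^2\leq|x|^2-4c\eps+4\eps^2\leq(|x|-c\eps)^2.\qedhere
\]
\end{proof}

We assume $\eps\leq c/2$ from now on.

\begin{lemma}\label{lem:escape}
There is $b>0$, depending on $\eps$, such that for every $x\in D$ there is an
arc $U_x\subseteq\T$ of measure $b$ on which $|\sigma tx|<1$ and
$|(\sigma tx)_1|\geq b$.
\end{lemma}

\begin{proof}
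By compactness, it is enough to find for each $x$ one $t$ with $|\sigma tx|<1$
and $(\sigma tx)_1\neq0$. The first condition holds on a nonempty open set, by
Lemma~\ref{lem:inward} if $|x|\geq1/2$ and trivially otherwise. If $x\notin F$,
the second fails only finitely often. If $x\in F$, arrange $tx=-|x|f$ when
$|x|\leq1/2$ and $tx=|x|f$ otherwise, and use \eqref{eq:norm} and
\eqref{eq:first}.
\end{proof}

\section{Three congruent sets}\label{sec:three}

In this section we prove the first part of Proposition~\ref{prop:intro}. We
begin with a random union of thin sectors, chosen so that it contains about a
third of the points $\sigma tx$ with $t\in N$. We then correct it on a null set.
Here $\eps$ is fixed, and implicit constants do not depend on $n$.

For $z\in\C\setminus\{0\}$, let $\theta(z)=n\arg(z)/2\pi\in\R/\Z$. The sets
\[
\Theta_0=[-\tfrac16,\tfrac16),\qquad
\Theta_1=[-\tfrac13,-\tfrac16)\cup[\tfrac16,\tfrac13),\qquad
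\Theta_2=[\tfrac13,\tfrac23)
\]
partition $\R/\Z$. Each is a fundamental domain for translation by $1/3$, and
each is symmetric about $0$ apart from its endpoints. A {\bf sector set} is a
set of the form
\[
B=\{x\in\R^d: x_1\neq0,\ \theta(x_1)\in\Theta_{\chi(x)}\},
\]
where $\chi(x)\in\{0,1,2\}$ is a Borel function of $|x_1|$ and $|x|$. Sector
sets are $N$-invariant.

\begin{prop}\label{prop:random}
For all large $n$ there is a sector set $B$ such that:
\begin{enumerate}
\item $\lambda_n\{t\in U_x:\sigma tx\in B\}\geq b/4$ for every $x\in D$;
\item as $n\to\infty$, uniformly for arcs $U\subseteq\T$ and for $x$ in any
compact subset of $D\setminus F$,
\begin{align*}
\lambda_n\{t\in U:\sigma tx\in B\}&=\lambda(U)/3+o(1),\\
\lambda_n\{t\in U:\sigma tx\in B,\ \sigma htx\in B\}&=\lambda(U)/9+o(1).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Put $\tau(x)=\dist(x,F_0)$. When $\tau(x)$ is tiny, the points $\sigma tx$ are
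too close together for a random choice to help. So we first enclose
$\sigma F_0$ in a hypersurface, near which $\chi$ will be prescribed. Let
\[
\Phi(y)=\begin{cases}|y|^2-\eps^2&\text{for even }d,\\
(3|y|^2-4Q-\eps^2)^2-4\eps^2Q,\quad Q=|y_1|^2/e_1^2,&\text{for odd }d.\end{cases}
\]
Then $\Phi$ vanishes on $\sigma F_0$. For odd $d$, this is because the points of
$\sigma F_0$ have the form $y=\ell e+(\ell+\eps)f/\sqrt3$ with $\ell\in\R$, so
that $Q=\ell^2$ and
\begin{equation}\label{eq:ell}
3|y|^2=4\ell^2+2\eps\ell+\eps^2 .
\end{equation}

We claim that for $x\notin F_0$, the function $\Phi(\sigma tx)$ does not vanish
identically on either circle. For even $d$ this follows from \eqref{eq:norm}.
For odd $d$, suppose otherwise and put $y=\sigma tx$. The trigonometric
polynomial $\ell=(3|y|^2-4Q-\eps^2)/2\eps$ satisfies $\ell^2=Q$, and hence
\eqref{eq:ell}. So $|y|^2$ has even degree. But its degree is odd by
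\eqref{eq:norm}. This proves the claim.

Apply Fact~\ref{fact:standard}(2) to $\tau(x)$ and the largest modulus of a
coefficient of $\Phi(\sigma tx)$, on each circle. By Lemma~\ref{lem:trig}(2),
there is $K\geq2$ such that
\begin{equation}\label{eq:few}
\tau(x)\geq n^{-2}\ \Longrightarrow\
|\Phi(\sigma tx)|\leq n^{-K}\text{ for only $O(1)$ elements }t\in N .
\end{equation}
Since $\Phi\circ\sigma$ is Lipschitz on $D$, for large $n$ we also have
\begin{equation}\label{eq:all}
\tau(x)\leq n^{-K-1}\ \Longrightarrow\
|\Phi(\sigma tx)|\leq n^{-K}\text{ for all }t\in N .
\end{equation}

Cut $[0,\infty)$ into intervals of length $n^{-K'}$. By \eqref{eq:norm} and
Lemma~\ref{lem:trig}(2), we can fix $K'$ so large that, whenever
$\tau(x)\geq n^{-K-1}$, each interval contains $|\sigma tx|^2$ for only $O(1)$
elements $t\in N$. Moreover,
$|\sigma htx|^2-|\sigma tx|^2=2\eps\ip{tx}e$. So we can also ensure that,
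whenever $\dist(x,F)\geq1/n$, these two squared norms lie in different intervals
for all but $O(1)$ elements $t\in N$.

Give the intervals independent uniform colours from $\{0,1,2\}$. Let $B'$ be the
sector set for which $\chi(y)$ is the colour of $|y|^2$. Each $y$ with
$y_1\neq0$ lies in $B'$ with probability $1/3$. Therefore the two quantities in
(2), computed for $B'$, have the stated values as their means, and the quantity
in (1) has mean $b/3+o(1)$.

Suppose $\tau(x)\geq n^{-K-1}$. Each of these quantities depends on at most $2n$
colours, and one colour affects it by $O(1/n)$. By
Fact~\ref{fact:standard}(4), it is within $n^{-1/3}$ of its mean except with
probability $\exp(-\Omega(n^{1/3}))$. As a function of the colours, it is
determined by the set $U\cap N$ and by the following data for each $t\in N$: the
interval containing $|\sigma tx|^2$, whether $(\sigma tx)_1=0$, and if not, the
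set $\Theta_j$ containing $\theta((\sigma tx)_1)$. By
Fact~\ref{fact:standard}(3), there are only $n^{O(1)}$ possibilities. Hence some
colouring makes all these estimates hold together. Fix one.

Let $B$ be obtained from $B'$ by resetting $\chi(y)$ to $0$ wherever
$|\Phi(y)|\leq n^{-K}$. By \eqref{eq:few}, the estimates survive when
$\tau(x)\geq n^{-2}$. This gives (2), and (1) for such $x$. Now let
$\tau(x)<n^{-2}$ and $t\in U_x\cap N$. By \eqref{eq:first}, the number
$(\sigma tx)_1$ has imaginary part at most $n^{-2}$ in modulus, while its own
modulus is at least $b$. As $n$ is even and large,
$\theta((\sigma tx)_1)\in\Theta_0$. So the resetting can only increase the
quantity in (1). This settles the case $\tau(x)\geq n^{-K-1}$. In the remaining
case, all these points $\sigma tx$ lie in $B$ by \eqref{eq:all}.
\end{proof}

We fix such a set $B$. The correction takes place mainly on
$W=\{x:x_1=\cdots=x_{k-1}=0\}$, which is $\R^3$ or $\C^2$. Let $P_W$ be the
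orthogonal projection of $P$ to $W$.

\begin{lemma}\label{lem:free}
There are $\gamma_1,\gamma_2\in O(W)$ such that $\nu|_W,\gamma_1,\gamma_2$
generate the free product $\Z/n*\Z*\Z$, the stabilizer of each nonzero vector of
$W$ is infinite cyclic or conjugate into $N$, and the stabilizer of $P_W$ is
trivial.
\end{lemma}

\begin{proof}
Work in $O(3)$ for odd $d$ and in $U(2)$ for even $d$. In both cases the
quotient by the centre is $SO(3)\leq PSL_2(\C)$, and the image $\bar\nu$ of
$\nu|_W$ has order $n$. Choose an axis neither parallel nor perpendicular to
that of $\bar\nu$. In a suitable basis, a rotation $\gamma$ about this axis has
matrix $\mathrm{diag}(z,z^{-1})$, and every nontrivial power of $\bar\nu$ has
four nonzero entries. The trace of a reduced word
$\gamma^{m_1}\bar\nu^{j_1}\cdots\gamma^{m_\ell}\bar\nu^{j_\ell}$ is then a
Laurent polynomial in $z$ of degree $\sum|m_i|>0$. So for all but countably many
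$z$, the rotations $\bar\nu$ and $\gamma$ generate $\Z/n*\Z$. Lift such a
$\gamma$ to $O(3)$ or $U(2)$, and put $\nu_i=\gamma^i(\nu|_W)\gamma^{-i}$. The
groups $\langle\nu_i\rangle$ generate their free product, so
$\gamma_1=\nu_1\nu_2$ and $\gamma_2=\nu_3\nu_4$ give the required free product.

Stabilizers of nonzero vectors are abelian. In $U(2)$ this is automatic. In
$O(3)$ it holds because our group contains no reflection: all its involutions
are conjugate to the half-turn $h|_W$. By the Kurosh subgroup theorem
\cite{Serre}, an abelian subgroup is infinite cyclic or conjugate into $N$.

Finally, the rotations of the coordinate $x_k$ commute with $\nu$ and move $P_W$
along a circle. Any three points of this circle span $W$, over $\R$ or $\C$
respectively. So only countably many of its points have nontrivial stabilizer.
Conjugating $\gamma_1$ and $\gamma_2$ by a suitable such rotation completes the
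proof.
\end{proof}

The next proof combines the classical division of spheres by locally commutative
groups with the usual way of lifting it to higher dimensions; see
\cite[Theorem 6.6]{TW} and \cite[Lemma 5.1]{CGP}.

\begin{prop}\label{prop:exact}
There are $g_0=\mathrm{id},g_1,g_2\in O(d)$ and a set
$B^*\subseteq\R^d\setminus F$ containing $P$, on which $N$ acts freely, such
that:
\begin{enumerate}
\item $B^*$ agrees with $B$ outside $\{x_1=0\}\cup\{|x|=\eps\}$;
\item the sets $g_jB^*$ cover $P$ exactly twice and every other nonzero point
exactly once.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=1,2$, let $g_j$ act as $\gamma_j$ on $W$ and as multiplication by
$\exp(2\pi ij/3n)$ on $W^\perp=\C^{k-1}$. Then
$\Lambda=\langle\nu,g_1,g_2\rangle$ is the free product $N*\Z*\Z$. For
$x\notin W\cup\Lambda P$, let $x_i$ be the first nonzero coordinate. Put $x$ in
$B^*$ if $i=1$ and $x\in B$, or if $i>1$ and $\theta(x_i)\in\Theta_0$. The group
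$N$ acts freely on these points and preserves $\theta(x_i)$, while $g_j$
preserves $\chi$ and adds $j/3$ to $\theta(x_i)$. So each of these points is
covered exactly once.

Let $\Omega$ be one of the remaining nonzero $\Lambda$-orbits. Form a bipartite
multigraph whose vertices are the points of $\Omega$ and the $N$-orbits in
$\Omega$, with an edge from $x$ to $Ng_j^{-1}x$ for each $j=0,1,2$. We will
select some $N$-orbits and let $B^*\cap\Omega$ be their union. A point is then
covered once for each edge joining it to a selected orbit.

This graph is the quotient of the Bass--Serre tree \cite{Serre} of $N*\Z*\Z$,
with vertex set $\Lambda\sqcup N\backslash\Lambda$, by the stabilizer of a point
of $\Omega$. If the stabilizer is finite, the graph is a tree and at most one of
its $N$-orbits is not free. Call that orbit the core, or take any $N$-orbit as
the core if all are free. If the stabilizer is infinite cyclic, it acts freely
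on the tree. Then all $N$-orbits are free and the graph has exactly one cycle,
which we call the core.

Suppose $\Omega\subseteq W$. Each point has degree $3$, so it has a neighbour
farther from the core. Select no orbit in the core, and treat the points in
order of distance from the core. If a point has no selected neighbour yet,
select one of its neighbours farther from the core. Every vertex outside the
core has a unique neighbour nearer to it, so each point ends up with exactly one
edge to a selected orbit.

For $\Omega=\Lambda P$ the graph is a tree, which we root at $P$. Select $NP$
and $Ng_1^{-1}P$, and continue outwards by the same rule. In all cases only free
orbits are selected. As $h$ fixes $F$ pointwise, $B^*\cap F=\emptyset$.
\end{proof}

\section{Expansion of independent sets}\label{sec:expansion}

Finding a symmetric transversal amounts to finding a perfect matching between
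$N$-orbits, where $Nz$ may be matched with $N\sigma z$. The goal of this section
is the expansion property, Proposition~\ref{prop:expansion}, which lets us do so
measurably. We first construct a fractional matching that is nearly perfect.

\begin{lemma}\label{lem:weights}
Let $\delta>0$. For all small enough $\eps$, there is a semialgebraic function
$w:D\to[0,1]$ with finitely many values such that:
\begin{enumerate}
\item $w(z)=0$ if $\mu z\notin D$, and $w(z)=w(\mu z)$ otherwise;
\item $w(z)+w(-z)\leq1$ for all $z\in D$;
\item $\lambda\{t:w(tx)+w(-tx)<1-\delta\}\leq\delta$ for all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_{L,i}$ be the probability that $\{i,i+1\}$ belongs to a uniformly random
maximum matching of the path $1,\ldots,L$, with $w_{L,0}=w_{L,L}=0$. Then
$w_{L,i}=w_{L,L-i}$ and $1-2/L\leq w_{L,i-1}+w_{L,i}\leq1$.

For $z\in D$, list $(z+\Z P)\cap D$ as $z^1,\ldots,z^L$ with $z^{j+1}=z^j-P$,
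and put $w(z)=w_{L,i}$ if $z=z^i$. Both $M$ and $-\mathrm{id}$ preserve $D$ and
send $P$ to $-P$, so they carry such lists to such lists in reverse order. As
$\mu z=M(z-P)$, we get (1). We also get $w(-z)=w_{L,i-1}$, which gives (2).

The chord of $D$ through $tx$ in the direction $u$ has length $2\sqrt{p(t)}$,
where $p(t)=1-|x|^2+\ip{tx}u^2$. For every $x\in D$, the function $p$ is a
nonzero trigonometric polynomial on each circle. By Lemma~\ref{lem:trig}(1), if
$\eps$ is small then $L\geq2/\delta$ outside a set of $t$ of measure at most
$\delta$.
\end{proof}

We now fix the parameters, in the following order. Take $\delta>0$ sufficiently
small in terms of $c$. Take $\eps$ and $w$ from Lemma~\ref{lem:weights}, and $b$
from Lemma~\ref{lem:escape}. By Lemma~\ref{lem:trig}(1) applied to
$(\sigma tx)_1$, there are $\rho>\rho'>0$ such that, for large $n$ and $x\in D$,
\begin{align}
\dist(x,F)\geq b&\ \Longrightarrow\
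\lambda_n\{t:\dist(\mu tx,F)<\rho\}\leq\delta b/8,\label{eq:rho}\\
\dist(x,F)\geq\rho&\ \Longrightarrow\
\lambda_n\{t:\dist(\mu tx,F)<\rho'\}\leq\delta.\label{eq:rhoprime}
\end{align}
Every subset of $\T$ to which we apply Proposition~\ref{prop:random}(2) below is
a union of a bounded number of arcs, by Fact~\ref{fact:standard}(1). We take $n$
so large that the resulting errors are at most $\delta$ whenever
$\dist(x,F)\geq\rho'$.

Let $\Delta$ be the countable group generated by $\widetilde N$ and $\sigma$.
Call $x$ {\bf generic} if its stabilizer in $\Delta$ is trivial and every
$y\in\Delta x$ has $y_1\neq0$ and $6\theta(y_1)\neq0$. Almost every point is
generic. Let $X$ be the set of generic points of $B\cap D$. By the symmetry of
the sets $\Theta_j$, it is $\widetilde N$-invariant. For the same reason,
Proposition~\ref{prop:random} holds with $\mu$ in place of $\sigma$ at generic
points.

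An $\widetilde N$-invariant Borel set $I\subseteq X$ is {\bf independent} if
$I\cap\mu I=\emptyset$. Its {\bf neighbourhood} is
$I^+=\widetilde N(X\cap\mu I)$, which is disjoint from $I$. We will repeatedly
use the identity
\[
\vol(Z)=\int_S\lambda_n\{t:tx\in Z\}\,dx,
\]
valid for Borel sets $Z\subseteq S$ with $S$ invariant under $N$.

\begin{prop}\label{prop:expansion}
There is $\eta>0$ such that $\vol(I^+)\geq(1+\eta)\vol(I)$ for every independent
set $I$.
\end{prop}

\begin{proof}
Suppose first that all points of $I$ are at distance less than $\rho$ from $F$.
Let $Z=\{z\in I:\mu z\in X,\ \dist(\mu z,F)\geq b\}$.
Proposition~\ref{prop:random}(1) gives $\vol(Z)\geq b\vol(I)/4$, and
\eqref{eq:rho} gives $\vol(\mu Z)\leq\delta b\vol(I^+)/8$. Hence
$\vol(I)\leq\frac\delta2\vol(I^+)$.

We will show that $\vol(I)\leq\vol(I^+)/(1+\delta)$ when all points of $I$ are
at distance at least $\rho$ from $F$. The proposition follows by splitting a
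general $I$ in two, since $\frac\delta2+\frac1{1+\delta}<1$.

Suppose to the contrary that $\vol(I^+)<(1+\delta)\vol(I)$ for such an $I$. In
the rest of the proof, implicit constants depend only on $c$, and a set is
\emph{small} if it has volume $O(\delta)\vol(I)$. We will show that $I$ itself
is small, which is absurd for small $\delta$. Put
\[
J=\{y\in I^+:\dist(y,F)\geq\rho'\},\qquad
R=\{z\in I:\mu z\in X\setminus J\}.
\]
By \eqref{eq:rhoprime}, $R$ is small.

\smallskip
\emph{Step 1: the set $E=\{y\in J:w(y)\geq1/4,\ \mu y\in X\setminus I\}$ is
small.} For $x\in I\cup J$, Lemma~\ref{lem:weights} gives
$\int w(tx)\,d\lambda=1/2+O(\delta)$. By Proposition~\ref{prop:random}(2),
$\int w(tx)1_X(\mu tx)\,d\lambda_n=1/6+O(\delta)$. Therefore
\[
\int_{J\cap\mu X}w\leq\big(\tfrac16+O(\delta)\big)\vol(I),\qquad
\int_{J\cap\mu I}w=\int_{(I\cap\mu X)\setminus R}w
\geq\big(\tfrac16-O(\delta)\big)\vol(I).
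\]
The difference of the two left sides is at least $\vol(E)/4$.

\smallskip
\emph{Step 2: the set $E'=\{y\in J:w(y)\leq1/2,\ w(hy)\leq1/2\}$ is small.} By
Lemma~\ref{lem:relations}, $\mu$ sends $h\mu y$ to $h\mu hy$. So $\mu y$ and
$\mu hy$ cannot both lie in $I$. Hence
\[
E''=\{y\in J:w(y)\geq1/4,\ w(hy)\geq1/4,\ \mu y\in X,\ \mu hy\in X\}
\]
is contained in $E\cup hE$, and is small. For $y\in J$, replacing $t$ by $-t$
and using Lemma~\ref{lem:weights}(3), we get
\[
\lambda\{t:w(ty),w(hty)\leq1/2\}\leq\lambda\{t:w(ty),w(hty)\geq1/4\}+2\delta .
\]
Proposition~\ref{prop:random}(2) now gives
$\lambda_n\{t:ty\in E'\}\leq9\lambda_n\{t:ty\in E''\}+O(\delta)$. Integrate this
over $J$.

\smallskip
Write $I_r=\{x\in I:|x|\leq r\}$.

\smallskip
\emph{Step 3: the set $I_{1-\eps}$ is small.} Let
\[
Z=\{z\in I_{1-\eps}:w(z)\leq1/2,\ \mu z\in X,\ \mu hz\in X\}.
\]
For $x\in I_{1-\eps}$, all points $\mu tx$ lie in $D$, and
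$\lambda\{t:w(tx)\leq1/2\}\geq1/2$ by Lemma~\ref{lem:weights}(2). So
$\vol(Z)\geq\vol(I_{1-\eps})/20$ by Proposition~\ref{prop:random}(2). Let
$z\in Z\setminus R$ and $y=\mu z$, so that $y\in J$ and $w(y)\leq1/2$. If
$w(hy)\leq1/2$, then $y\in E'$. Otherwise $hy\in E$, because
$\mu hy=h\mu hz\in I^+$. Thus $Z\subseteq R\cup\mu E'\cup\mu hE$ is small.

\smallskip
\emph{Step 4: if $r\geq1-\eps$ and $I_r$ is small, then so is $I_{r+c\eps}$.}
Let $S$ consist of those $y\in J$ for which there is a closed arc $U'$ of
measure $c$ with $|\mu(\pm t'y)|\leq r$ for all $t'\in U'$. This set is Borel
and $N$-invariant. For $y\in S$, Lemma~\ref{lem:weights}(3) shows that
$w(ty)\geq1/4$ on a subset of $U'\cup-U'$ of measure at least $c-\delta$. By
Proposition~\ref{prop:random}(2), the elements $t$ of this subset with
$\mu ty\in X$ have $\lambda_n$-measure at least $c/4$. For each of them,
$ty\in E\cup\mu I_r$. Hence $S$ is small.

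Now let $x\in I_{r+c\eps}\setminus I_r$, and take the arc $U$ of
Lemma~\ref{lem:inward}. The elements $t\in U\cap N$ with $\mu tx\in X$ have
$\lambda_n$-measure at least $c/4$. For each of them, $tx\in R\cup\mu S$. Hence
$I_{r+c\eps}\setminus I_r$ is small.

\smallskip
Starting from Step 3 and applying Step 4 at most $\lceil1/c\rceil$ times, we
find that $I$ is small.
\end{proof}

\section{Measurable divisions}\label{sec:main}

It remains to turn expansion into a matching and to fill in the null set that
this leaves out. The first task is done by the method of short augmenting paths
of Elek and Lippner \cite{EL} and Lyons and Nazarov \cite{LN}; see \cite{CL} for
non-bipartite graphs. Allowing odd cycles means that only independent sets need
to expand. Recall that a Borel graph on a standard finite measure space is
{\bf measure preserving} if every partial Borel injection along its edges
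preserves the measure.

\begin{lemma}\label{lem:cycles}
Let $G$ be a measure preserving Borel graph of bounded degree without loops, and
let $\eta>0$. Suppose the neighbourhood of each independent Borel set has at
least $1+\eta$ times its measure. Then, after removing a null union of
components, the vertex set has a Borel partition into edges and finite odd
cycles.
\end{lemma}

\begin{proof}
A \emph{packing} is a Borel family of disjoint edges and odd cycles. Consider a
connected set of at most $6r$ vertices, made up of members of the packing and at
least one uncovered vertex. An \emph{$r$-improvement} repartitions such a set
into edges and odd cycles of length at most $4r$.

Start from the empty packing $\mathcal P_0$, and obtain $\mathcal P_r$ from
$\mathcal P_{r-1}$ as follows. By \cite{KST}, a Borel graph of bounded degree
has a finite proper Borel colouring. So we can colour the connected sets of size
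at most $6r$ with finitely many colours, in a Borel way, so that distinct
intersecting sets get different colours. Run through the colours cyclically,
each time making an $r$-improvement on every set of that colour which admits
one. Covered vertices stay covered, so each vertex is affected finitely often.
The limit $\mathcal P_r$ admits no $r$-improvement, and its cycles have length
at most $4r$.

Let $V_0$ be the set of vertices not covered by $\mathcal P_r$. For $j\leq r$ we
grow a forest of depth at most $2j$ with root set $V_0$, in which each vertex of
odd depth has exactly one child and forms an edge of $\mathcal P_r$ with it. Let
$V_j$ be its set of vertices of even depth. For $j<r$, none of the following can
occur:
\begin{itemize}
\item two vertices of $V_j$ are adjacent;
\item both ends of an edge of $\mathcal P_r$ outside the forest have neighbours
in $V_j$;
\item a vertex of $V_j$ has a neighbour on a cycle of $\mathcal P_r$.
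\end{itemize}
Indeed, add the paths leading back to the roots. In the first two cases we get
either a path with an even number of vertices, or an odd cycle with a tail
having an even number of vertices. In the third case we get an odd cycle with a
tail having an odd number of vertices, which has a perfect matching. Each of
these yields an $r$-improvement.

So $V_j$ is independent, and we can extend the forest by all its new neighbours
and their partners in $\mathcal P_r$. Then $V_{j+1}$ consists of $V_0$ and the
partners of all neighbours of $V_j$. It is Borel, and has at least $1+\eta$
times the measure of $V_j$. Hence $V_0$ has measure $O((1+\eta)^{-r})$.

Each improvement uses up an uncovered vertex. So the vertices affected in
passing from $\mathcal P_r$ to $\mathcal P_{r+1}$ have measure
$O(r(1+\eta)^{-r})$. By the Borel--Cantelli lemma, almost every vertex
eventually stays in one member of the packing. These members form the required
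partition.
\end{proof}

On the null set we will use the following lemma, in which measurability plays no
role. The use of a non-Archimedean absolute value to force growth is in the
spirit of Tits \cite{Tits}. Let $D'$ be the closed or the open unit ball, and
put $Y=B^*\cap D'$.

\begin{lemma}\label{lem:choice}
For large $n$, the set $Y\setminus NP$ has a symmetric transversal.
\end{lemma}

\begin{proof}
Define the height
\[
H(x)=\max_{j\leq k}\max\big(|x_j|_5,|\overline{x_j}|_5\big).
\]
It is $N$-invariant, and positive on $Y$ since $Y\cap F=\emptyset$. Fix
$x\in Y$ and a sign $s$, and view $(\sigma(\zeta,s)x)_1$ as a Laurent polynomial
in $\zeta$. By \eqref{eq:first}, the coefficients of $\zeta^{2j-1}$ and
$\zeta^{1-2j}$ are $\frac34e_1e_jx_j$ and $\frac34e_1e_j\overline{x_j}$, except
that the coefficient of $\zeta^{-1}$ is $(\frac34e_1^2-1)\overline{x_1}$. As
$|e_j|_5>1$, some coefficient has $5$-adic absolute value greater than $H(x)$.

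Divide by a coefficient of largest absolute value and pass to the residue field.
The result is a nonzero Laurent polynomial of bounded degree, and the $n$-th
roots of unity have distinct residues because $5\nmid n$. It follows that
\begin{equation}\label{eq:height}
H(\sigma tx)>H(x)\quad\text{for all but $O(1)$ elements }t\in N,
\end{equation}
with a bound depending only on $d$.

Form a directed multigraph on the $N$-orbits in $Y\setminus NP$, with one arrow
from $Nz$ to $N\sigma z$ for each $z$ such that $z,\sigma z\in Y\setminus NP$
and $H(\sigma z)>H(z)$. By \eqref{eq:height}, each vertex receives $O(1)$
arrows. By Proposition~\ref{prop:random}(1), for each $x\in Y$ at least $bn/4$
elements $t\in N$ have $\sigma tx\in B$ and $|\sigma tx|<1$. All but $O(1)$ of
them have $|\sigma tx|\neq\eps$, by \eqref{eq:norm}, and then
$\sigma tx\in Y\setminus NP$ by Proposition~\ref{prop:exact}(1). So each vertex
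sends at least $bn/4-O(1)$ arrows.

For large $n$, every finite set of vertices therefore has at least as many
out-neighbours as elements. Hall's theorem for locally finite graphs \cite{Hall}
gives an injection sending each vertex to one of its out-neighbours. It has no
cycles, since it increases $H$. So it splits the vertex set into one-way and
two-way infinite paths, each of which has a perfect matching. For each matched
pair of orbits, choose points $z$ and $\sigma z$, one in each. These points form
a symmetric transversal.
\end{proof}

We now combine the two solutions along an invariant null set, as in \cite{GMP2}.

\begin{prop}\label{prop:transversal}
For large $n$, the set $Y\setminus NP$ has a Lebesgue measurable symmetric
transversal.
\end{prop}

\begin{proof}
Let $G$ and $G'$ be the graphs on $X/\widetilde N$ and $X/N$ in which the orbits
of $z$ and $\sigma z$ are adjacent whenever $z,\sigma z\in X$. As $\Delta$ acts
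freely on generic points and preserves volume, these are measure preserving
Borel graphs of bounded degree without loops. The graph $G'$ has no odd cycles,
by Lemma~\ref{lem:relations}. Since $\sigma=\kappa\mu$, the independent Borel
sets of $G$ are those of Section~\ref{sec:expansion}. By
Proposition~\ref{prop:expansion} and Lemma~\ref{lem:cycles}, almost all of $G$
has a Borel partition into edges and odd cycles.

Each vertex of $G$ lies under two vertices $Nz$ and $N\kappa z$ of $G'$. Since
$\kappa$ commutes with $\sigma$, each edge of $G$ lifts to two disjoint edges of
$G'$. A cycle of $G$ thus lifts to a finite $2$-regular subgraph of $G'$ covering
all vertices above it. This subgraph has no odd cycles, so it has a perfect
matching. All the choices are among finitely many options and can be made in a
Borel way. We obtain a Borel matching covering almost all of $G'$, and hence a
Borel symmetric transversal $A_0$ of a conull $N$-invariant subset of $X$.

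Let $\Xi$ be a $\Delta$-invariant null Borel set containing the non-generic
points, the spheres $|x|=\eps$ and $|x|=1$, and $X\setminus NA_0$. Outside
$\Xi$, the sets $Y\setminus NP$, $X$ and $NA_0$ coincide. If $A_1$ is the
transversal of Lemma~\ref{lem:choice}, then
$(A_0\setminus\Xi)\cup(A_1\cap\Xi)$ is a symmetric transversal of
$Y\setminus NP$. It differs from $A_0$ by a null set.
\end{proof}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}
Let $d\geq5$, and let $n$ be a sufficiently large power of $2$. Then the closed
unit ball and the open unit ball of $\R^d$ are each a disjoint union of $3n$
pairwise congruent Lebesgue measurable sets.
\end{theorem}

\begin{proof}
Let $A'$ be the transversal of Proposition~\ref{prop:transversal}, and put
$A=A'\cup\{P\}$. As $N$ acts freely on $Y$, the sets $tA$ with $t\in N$
partition $Y$. By Proposition~\ref{prop:exact}, the $3n$ sets $g_jtA$ are
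contained in $D'\setminus\{0\}$. They cover $P$ exactly twice and all its other
points exactly once. One of these sets is $A$. Replace it by
\[
\sigma A=A'\cup\{0\}.
\]
Every point of $D'$ is now covered exactly once, and all $3n$ sets are congruent
to the measurable set $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem{CGP} C. T. Conley, J. Greb\'ik and O. Pikhurko, \emph{Divisibility of
spheres with measurable pieces}, arXiv:2012.07567.

\bibitem{CL} E. Cs\'oka and G. Lippner, \emph{Invariant random matchings in
Cayley graphs}, arXiv:1211.2374.

\bibitem{EL} G. Elek and G. Lippner, \emph{Borel oracles. An analytical approach
to constant-time algorithms}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{GMP1} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable
circle squaring}, Ann. of Math. 185 (2017).

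\bibitem{GMP2} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable
equidecompositions for group actions with an expansion property}, J. Eur. Math.
Soc. 24 (2022).

\bibitem{HW} J. Haddley and S. Worsley, \emph{Infinite families of monohedral
disk tilings}, arXiv:1512.03794.

\bibitem{Hall} M. Hall, \emph{Distinct representatives of subsets}, Bull. Amer.
Math. Soc. 54 (1948).

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic
numbers}, Adv. Math. 141 (1999).

\bibitem{KL} G. Kiss and M. Laczkovich, \emph{Decomposition of balls into
congruent pieces}, Mathematika 57 (2011), 89--107.

\bibitem{KS} G. Kiss and G. Somlai, \emph{Decomposition of balls in $\R^d$},
Mathematika 62 (2016); arXiv:1401.7781.

\bibitem{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on
non-amenable groups}, European J. Combin. 32 (2011).

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in
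Surveys in Combinatorics, Cambridge University Press, 1989.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20
(1972).

\bibitem{TW} G. Tomkowicz and S. Wagon, \emph{The Banach--Tarski paradox},
second edition, Cambridge University Press, 2016.

\bibitem{vdW} B. L. van der Waerden, \emph{Aufgabe 51}, Elem. Math. 4 (1949).

\bibitem{Wagon} S. Wagon, \emph{Partitioning intervals, spheres and balls into
congruent pieces}, Canad. Math. Bull. 26 (1983).

\bibitem{Warren} H. E. Warren, \emph{Lower bounds for approximation by nonlinear
manifolds}, Trans. Amer. Math. Soc. 133 (1968).

\end{thebibliography}

\end{document}
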